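\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\E}{\mathbb E}
\newcommand{\mass}{\mathfrak m}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Colour Fluctuations via Stein's Equation]{Colour Density Fluctuations out of Equilibrium via Stein's Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jankowski's theorem on the one-dimensional symmetric zero range process with $k$ colours: out of equilibrium, its density fluctuation fields converge to a system of generalized Ornstein--Uhlenbeck processes. Stein's equation for the single-site law and a summation by parts take the place of logarithmic Sobolev inequalities and local limit theorems. The resulting Boltzmann--Gibbs principle has a rate and is uniform in time, so the fields need no separate tightness argument. The technical hypothesis on the jump rate in the original theorem is removed.
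\end{abstract}

\maketitle

\section{Introduction}

Particles of $k$ colours move on the discrete circle $\bb T_N=\bb Z/N\bb Z$. A site holding $n$ particles emits one at rate $c(n)$. The emitted particle is chosen uniformly, whatever its colour, and lands on either neighbour with probability $1/2$. This is the colour version of Spitzer's zero range process \cite{Sp}. We place site $x$ at the point $x/N$ of the unit circle $\bb T$, speed up time by $N^2$, and write $\eta_{i,t}(x)$ for the number of particles of colour $i$ at $x$ at time $t$.

Let $\varphi(\rho)$ be the mean jump rate in equilibrium at total density $\rho$. The self diffusion coefficient, the bulk diffusion coefficient and the compressibility are $S=\varphi/\rho$, $D=\varphi'$ and $\chi=\varphi/\varphi'$. For $\bm\rho=(\rho^1,\dots,\rho^k)$ with sum $\rho$, put $\varphi_i(\bm\rho)=\rho^iS(\rho)$. The macroscopic densities solve
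\begin{equation}\label{hydro}
\partial_t\bm\rho=\tfrac12\Delta\bm\varphi(\bm\rho)=\tfrac12\nabla\bm D(\bm\rho)\nabla\bm\rho ,
\end{equation}
where the colour diffusion matrix $\bm D$ is the Jacobian of $\bm\varphi$:
$$
D_{ij}(\bm\rho)=S(\rho)\delta_{ij}+\frac{(D-S)(\rho)}{\rho}\,\rho^i .
$$
The fluctuations about this profile are measured by the fields
$$
\la Y^N_{i,t},f\ra=\frac1{\sqrt N}\sum_{x\in\bb T_N}f(x/N)\big[\eta_{i,t}(x)-\rho^i_t(x/N)\big].
$$
Their limit is described by the following result, Theorem 1.1 of Jankowski \cite{J}.

\begin{thm}\label{main}
Fix $k\ge1$ and $T>0$, and make the assumptions of Section \ref{assume}. Then $\bm Y^N$ converges in law in $D([0,T],\mc H_{-4}^k)$ to the unique solution of
\begin{equation}\label{OU}
d\bm Y_t=\tfrac12\Delta\big(\bm D(\bm\rho_t)\bm Y_t\big)\,dt+\nabla\big(\bm A^{1/2}(\bm\rho_t)\,d\bm W_t\big),\qquad \bm Y_0\sim P_0 .
\end{equation}
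Here
$$
\bm A(\bm\rho)=\frac{[\chi D](\rho)}{\rho}\operatorname{diag}(\rho^1,\dots,\rho^k)=\operatorname{diag}\big(\varphi_1(\bm\rho),\dots,\varphi_k(\bm\rho)\big),
$$
and $\bm W$ consists of $k$ independent cylindrical Brownian motions on $L^2(\bb T)$, independent of $\bm Y_0$.
\end{thm}

The assumptions on the rate and on the initial law are weaker than those of \cite{J}. In particular, we do not need condition (E) of that paper, a uniform local limit estimate that holds, for instance, when $c$ is eventually linear. Densities may vanish. The regularity of the profile, which \cite{J} uses without stating it, is made explicit in assumption (P); Remark \ref{regularity} shows that some such assumption is necessary.

The main step in a theorem of this kind is the Boltzmann--Gibbs principle of Brox and Rost \cite{BR}, which linearizes the jump rate in the conserved quantities. Out of equilibrium, Chang and Yau \cite{CY} proved it for the one-dimensional Ginzburg--Landau model by combining a logarithmic Sobolev inequality with an $H^{-1}$ estimate. The proof in \cite{J} adapts their argument, first to the colour-blind process and then to the colours. It relies on the logarithmic Sobolev inequalities of \cite{DPP} and \cite{J2}, on uniform Edgeworth expansions, and, for tightness, on the Garsia--Rodemich--Rumsey inequality.

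Later work has taken other routes. Jara and Menezes \cite{JM} sharpened the relative entropy method for exclusion dynamics. Landim and Sethuraman \cite{LS} treat gradient exclusion processes in dimension $d\le3$ by a multiscale argument based on a logarithmic Sobolev inequality and the equivalence of ensembles, with convergence in an $L^1$ topology in time. These methods need initial entropy $o(N^{d/2})$ relative to local equilibrium, which Theorem \ref{main} does not assume. For the zero range process, \cite{MMM} gives a quantitative law of large numbers without block estimates, and \cite{LLTZ} obtains stationary fluctuations without the Boltzmann--Gibbs principle.

The proof given here rests on one observation. Every single-site function that we need can be written in terms of the Stein operators
$$
g\longmapsto c_j(\bm n)\,g(n-1)-\varphi_j\,g(n),
$$
where $c_j$ is the jump rate of colour $j$. The first term removes a particle, and the Dirichlet form measures exactly the cost of changing the site from which it is removed. A summation by parts then shows that the block average of such a function is close to the product of the block averages of $c_j-\varphi_j$ and of $g$. This one estimate, Lemma \ref{LEP}, yields both the coercivity in the $H^{-1}$ estimate and the Boltzmann--Gibbs principle. All colours are treated at once, and no spectral gap, logarithmic Sobolev inequality, local limit theorem or equivalence of ensembles is needed. Beyond elementary facts, we quote only the martingale central limit theorem and Lions' theorem on linear parabolic equations.

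Several ingredients are borrowed. The use of an $H^{-1}$ estimate is due to Chang and Yau. The way the entropy bound enters is standard since \cite{GPV}; see \cite{KL}. The explicit solution of Stein's equation goes back to Chen \cite{Ch} in the Poisson case and appears in \cite{BX,ER} for birth and death laws, and the positive kernel in Lemma \ref{kernel} is the classical one of \cite{CP}. The closest precedent for Lemma \ref{LEP} is the work of Gon\c calves, Jara and Simon \cite{GJS}, who prove the second order Boltzmann--Gibbs principle of \cite{GJ} without a spectral gap, in equilibrium and for polynomial functions. We have not seen Stein's equation used for this purpose.

Section \ref{sec:notation} fixes the notation and the assumptions. Section \ref{sec:prelim} solves Stein's equation and records the entropy bound. Theorem \ref{main} is proved in Section \ref{sec:proof}.

\section{Notation and Assumptions}\label{sec:notation}

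\subsection{Notation}
Let $\bb N=\{0,1,\dots\}$. Bold letters denote vectors or matrices indexed by colour. For densities, fugacities and occupation numbers, the plain letter denotes the sum over colours, as in $n=n_1+\dots+n_k$.

For functions on $\bb T_N$ we write $AV_x\,a(x)=N^{-1}\sum_xa(x)$ and $\la a,a'\ra_N=AV_x\,a(x)\cdot a'(x)$, with norm $\|a\|_N$. The operators $\nabla_N^\pm$ and $\Delta_N$ are the usual first and second difference quotients with mesh $1/N$. They also act on distributions on $\bb T$.

The Sobolev space $\mc H_\ell$ on $\bb T$ has norm $\|u\|_\ell^2=\la u,(1-\Delta)^\ell u\ra$. We denote by $(\psi_z)_{z\in\bb Z}$ the real orthonormal trigonometric basis, in which $\psi_z$ has frequency $|z|$.

The constants $C<\infty$ and $\kappa>0$ may change from line to line. They depend only on $k$, $T$ and the data in Section \ref{assume}.

\subsection{The Model}
A configuration is an element $\bm\eta$ of $(\bb N^k)^{\bb T_N}$, and $\delta_{j,x}$ is the configuration with a single particle, of colour $j$, at $x$. Put $c_j(\bm n)=n_jc(n)/n$ and $c_j(\bm 0)=0$. The process has generator $N^2L$, where
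$$
LF(\bm\eta)=\frac12\sum_{j=1}^k\sum_{x\in\bb T_N}\sum_{y=x\pm1}c_j(\bm\eta(x))\big[F(\bm\eta-\delta_{j,x}+\delta_{j,y})-F(\bm\eta)\big].
$$
It conserves the number of particles of each colour, and hence the quantity
$$
\mass=1+AV_x\,\eta(x).
$$

For $\phi\ge0$ let $p_\phi(n)=\phi^n/(Z(\phi)c(n)!)$, where $c(n)!=c(1)\cdots c(n)$ and $Z(\phi)$ normalizes. Write $E_\phi$ for expectation under $p_\phi$. Assumption (R) below makes $Z$ entire. With
$$
h(n)=\frac{n+1}{c(n+1)},\qquad \theta(\phi)=\frac{Z'(\phi)}{Z(\phi)}=E_\phi h ,
$$
the mean of $p_\phi$ is $\phi\,\theta(\phi)$. The mean tends to infinity with $\phi$. Its derivative is $\operatorname{Var}(p_\phi)/\phi>0$ for $\phi>0$ and $1/c(1)$ at $\phi=0$. Its inverse is the function $\varphi$ of the introduction. Thus $\varphi$ and $S=1/\theta(\varphi)$ are smooth on $[0,\infty)$, and
\begin{equation}\label{inverse}
\bm\phi=\bm\varphi(\bm\rho)\quad\Longleftrightarrow\quad\rho^i=\phi_i\,\theta(\phi)\ \text{ for all }i .
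\end{equation}

The grand canonical measure $\mu_{\bm\phi}$ is the product measure with marginals $p_\phi(n)\,n!\prod_i(\phi_i/\phi)^{n_i}/n_i!$. It satisfies
\begin{equation}\label{balance}
c_j\big((\bm\zeta+\delta_{j,x})(x)\big)\,\mu_{\bm\phi}(\bm\zeta+\delta_{j,x})=\phi_j\,\mu_{\bm\phi}(\bm\zeta)
\end{equation}
for every configuration $\bm\zeta$, and is therefore reversible.

We work with the centred variables
$$
\xi_{i,t}(x)=\eta_i(x)-\rho^i_t(x/N),\qquad \gamma_{i,t}(x)=c_i(\bm\eta(x))-\varphi_i(\bm\rho_t(x/N)).
$$
These are functions of $t$ and $\bm\eta$. Under $\E$, the expectation for the process, they are evaluated at $\bm\eta_t$.

\subsection{Assumptions}\label{assume}\mbox{}

\smallskip
\noindent\textbf{On the Rate Function.}

\noindent\textbf{(R)} We have $c(0)=0$, and there are constants $c_\pm>0$ such that $|c(n+1)-c(n)|\le c_+$ and $c(n)\ge c_-n$ for all $n$.

This follows from conditions (LG) and (M) of \cite{J}. It gives $c_-n_j\le c_j(\bm n)\le c_+n_j$.

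\smallskip
\noindent\textbf{On the Profile.}

\noindent\textbf{(P)} The solution $\bm\rho$ of \eqref{hydro} is nonnegative and classical, with three space derivatives continuous on $[0,T]\times\bb T$.

This holds whenever $\bm\rho_0$ is nonnegative and of class $C^{3+\beta}$ for some $\beta>0$. Indeed, $\rho$ solves a scalar uniformly parabolic equation, each $\rho^i$ then solves a linear one, and the Schauder theory of \cite{LSU} applies.

\smallskip
\noindent\textbf{On Initial Entropy.}

\noindent\textbf{(H)} For some $\bm\phi^*\in(0,\infty)^k$, the law of $\bm\eta_0$ has relative entropy at most $CN$ with respect to $\mu=\mu_{\bm\phi^*}$.

\smallskip
\noindent\textbf{On Initial Fluctuations.}

\noindent\textbf{(F1)} The quantity $\alpha_N=\E\la\bm\xi_0,(1-\Delta_N)^{-1}\bm\xi_0\ra_N$ is $o(N^{-1/2})$.

\noindent\textbf{(F2)} The law of $\bm Y_0^N$ converges weakly on $\mc H_{-4}^k$ to a measure $P_0$.

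Conditions (H) and (F2) are (H1) and (F2) of \cite{J}. The operator $(1-\Delta_N)^{-1}$ is the identity on constants and is dominated by $(-\Delta_N)^{-1}$ on functions of mean zero. Hence our (F1) follows from parts (a) and (b) of (F1) in \cite{J}. It implies $\E\mass^2\le C$. Conditions (E), (D1) and (D2) of \cite{J} are not assumed.

\begin{rem}\label{regularity}
In \cite{J}, smoothness of the profile is used to compare $\bm\rho$ with a difference scheme up to $O(1/N)$, and to pair an $\mc H_{-4}$-valued field with $\varphi'(\rho_t)\Delta f$. The theorem is false for general continuous profiles. Take $k=1$ and
$$
\rho_0(u)=\tfrac12+\tfrac1{10}\sum_{l\ge1}2^{-l/3}\cos(2\pi2^lu),
$$
and start from the product measure with marginals $p_{\varphi(\rho_0(x/N))}$. Then (H), (F1) and (F2) hold. If $N$ is a power of $2$, the Riemann sum of $\rho_0$ exceeds its integral by at least $N^{-1/3}/10$. For $t>0$ the function $\rho_t$ is smooth and has the same integral. By conservation of mass, $\la Y^N_t,1\ra$ diverges at least like $N^{1/6}$ along these $N$.
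\end{rem}

\section{Preliminary Results}\label{sec:prelim}

\subsection{Stein's Equation}\label{sec:stein}
In this subsection and the next, $\bm\rho$ is a point in the range of the profile and $\bm\phi=\bm\varphi(\bm\rho)$. All bounds are uniform over this compact set. For $g:\bb N\to\bb R$ define
\begin{align*}
\mc T_jg(\bm n)&=c_j(\bm n)g(n-1)-\phi_jg(n),\\
\|g\|_\sharp&=\sup_n\big\{|g(n)|+(n+1)|g(n+1)-g(n)|\big\},
\end{align*}
where the term containing $g(n-1)$ is zero if $n=0$. Note that $\mc T_j1=c_j-\phi_j$ and $\sum_j\mc T_jg=c(n)g(n-1)-\phi g(n)$.

\begin{lem}\label{stein}\mbox{}
\begin{enumerate}
\item[(a)] We have $\|h\|_\sharp\le C$ and $|\mc T_jg(\bm n)|\le C\|g\|_\sharp(1+n)$. Adding one particle to $\bm n$ changes $\mc T_jg(\bm n)$ by at most $C\|g\|_\sharp$.
\item[(b)] If $g$ is bounded and $E_\phi g=0$, then $g=\sum_j\mc T_j\tilde g$ for a function $\tilde g$ with $|\tilde g(n)|\le C\|g\|_\infty/(n+1)$. In particular, $\|\tilde g\|_\sharp\le C\|g\|_\infty$.
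\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $1/h$ takes values in $[c_-,c_+]$, and
$$
(n+2)\Big(\frac1{h(n+1)}-\frac1{h(n)}\Big)=c(n+2)-c(n+1)-\frac1{h(n)} .
$$
So $\|1/h\|_\sharp$ and $\|h\|_\sharp$ are finite, and $\|g/h\|_\sharp\le C\|g\|_\sharp$. The remaining claims follow from $c_j(\bm n)g(n-1)=n_j\,(g/h)(n-1)$ and $n_j\le n$.

(b) Put
\begin{equation}\label{solution}
\tilde g(n)=\sum_{l\ge1}\frac{\phi^{l-1}g(n+l)}{c(n+1)\cdots c(n+l)} .
\end{equation}
The denominator is at least $c_-^l(n+1)(l-1)!$, which gives the bound. For $n\ge1$, splitting off the first term gives $c(n)\tilde g(n-1)=g(n)+\phi\tilde g(n)$. For $n=0$ we have $g(0)+\phi\tilde g(0)=Z(\phi)E_\phi g=0$.
\end{proof}

\subsection{The Stein Kernel}
Next we write the occupation variables themselves in Stein form.

\begin{lem}\label{kernel}
There is a $k\times k$ matrix function $\bm G(n)$, depending on $\bm\rho$, with $\|G_{ij}\|_\sharp\le C$ and
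\begin{equation}\label{G}
n_i-\rho^i=\sum_j\mc T_jG_{ij}(\bm n),\qquad E_\phi\bm G=\bm D(\bm\rho)^{-1}.
\end{equation}
Moreover, there is a constant $\lambda>0$ such that the matrix $\bm Q$ with entries $\delta_{ij}+\lambda$ satisfies, for all $n$, $\bm\rho$ and $\bm v\in\bb R^k$,
\begin{equation}\label{Q}
\bm Q\bm v\cdot\bm G(n)\bm v\ge\kappa|\bm v|^2,\qquad \bm Q\bm v\cdot\bm D(\bm\rho)\bm v\ge\kappa|\bm v|^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $w$ be the solution \eqref{solution} for $g=h-\theta(\phi)$, so that
\begin{equation}\label{w}
c(n)w(n-1)-\phi w(n)=h(n)-\theta(\phi).
\end{equation}
Set $G_{ij}=\delta_{ij}h+\phi_iw$. Since $c_i(\bm n)h(n-1)=n_i$, we get from \eqref{inverse}
$$
\sum_j\mc T_jG_{ij}=\big(n_i-\phi_ih(n)\big)+\phi_i\big(h(n)-\theta(\phi)\big)=n_i-\rho^i .
$$
Integrating \eqref{w} against $p_{\phi'}$ gives $(\phi'-\phi)E_{\phi'}w=\theta(\phi')-\theta(\phi)$. Dividing by $\phi'-\phi$ and letting $\phi'\downarrow\phi$ gives $E_\phi w=\theta'(\phi)$. Hence $E_\phi G_{ij}=\delta_{ij}\theta+\phi_i\theta'$. By \eqref{inverse}, this is the Jacobian of the inverse of $\bm\varphi$. This proves \eqref{G}.

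Let $\tau=h+\phi w$. Summing the first identity in \eqref{G} over $i$ gives $c(n)\tau(n-1)-\phi\tau(n)=n-\rho$. If $\phi>0$, multiply by $p_\phi(n)$ and telescope to obtain
$$
\phi\,p_\phi(n)\,\tau(n)=\sum_{l\le n}(\rho-l)p_\phi(l)=\sum_{l>n}(l-\rho)p_\phi(l)>0 .
$$
Positivity is read from the first sum if $n<\rho$ and from the second otherwise. If $\phi=0$, then $\tau=h>0$. Also $\tau(n)\ge1/c_+-C/(n+1)$, and each $\tau(n)$ is continuous in $\phi$. By compactness, $\tau\ge\kappa$ uniformly.

With $\sigma=\sum_iv_i$ we now compute
$$
\bm Q\bm v\cdot\bm G\bm v=h|\bm v|^2+w\,\sigma\,(\bm\phi\cdot\bm v)+\lambda\tau\sigma^2\ge c_+^{-1}|\bm v|^2-C|\sigma||\bm v|+\lambda\kappa\sigma^2 .
$$
For large $\lambda$ this gives the first inequality in \eqref{Q}. Averaging it under $p_\phi$ gives the same inequality for $\bm D^{-1}$. Replacing $\bm v$ by $\bm D\bm v$ then gives the second, since $\bm Q$ is symmetric and $\bm D^{-1}$ is bounded.
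\end{proof}

\subsection{The Entropy Bound}
In what follows, $\nu$ always denotes a finitely supported probability measure on configurations, and $\nu(F)$ is the mean of $F$. Define $s_{j,x}\ge0$ by
$$
s_{j,x}(\bm\zeta)^2=c_j\big((\bm\zeta+\delta_{j,x})(x)\big)\,\nu(\bm\zeta+\delta_{j,x}).
$$
A change of variables gives, for every $F$,
\begin{equation}\label{palm}
\nu\big(c_j(\bm\eta(x))F(\bm\eta)\big)=\sum_{\bm\zeta}s_{j,x}(\bm\zeta)^2F(\bm\zeta+\delta_{j,x}).
\end{equation}
Put
$$
\mc I(\nu)=N\sum_{j,x,\bm\zeta}\big(s_{j,x+1}(\bm\zeta)-s_{j,x}(\bm\zeta)\big)^2 .
$$
If $\nu=u^2\mu$ with $u\ge0$, then $s_{j,x}(\bm\zeta)^2=\phi_j^*\mu(\bm\zeta)u(\bm\zeta+\delta_{j,x})^2$ by \eqref{balance}. Consequently $\mc I$ is a multiple of the Dirichlet form:
\begin{equation}\label{dirichlet}
\mc I(\nu)=2N\la u,-Lu\ra_{L^2(\mu)} .
\end{equation}

The next lemma turns inequalities valid for every $\nu$ into estimates for the process.

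\begin{lem}\label{FK}
Let $U^a_t(\bm\eta)$, $a\in A$, be a family of at most $4^N$ functions, piecewise continuous in $t$ and bounded by a multiple of $\mass^2$ (the multiple may depend on $N$). Suppose that $\nu(U^a_t)\le\mc I(\nu)+\nu(\mass)$ for all $a$, $t$ and $\nu$. Then
$$
\E\max_{a\in A}\int_0^TU^a_t(\bm\eta_t)\,dt\le C .
$$
\end{lem}

\begin{proof}
Fix $a$, and restrict $\mu$ and the process to the finite set of configurations with given numbers of particles of each colour. Let $u_t(\bm\eta)$ be the expectation of $\exp\{\frac N2\int_t^T(U^a_s-\mass)\,ds\}$ given $\bm\eta_t=\bm\eta$. By the Feynman--Kac formula, $-\partial_tu=N^2Lu+\frac N2(U^a_t-\mass)u$. With norms in $L^2(\mu)$ and $\nu=u_t^2\mu/\|u_t\|^2$, identity \eqref{dirichlet} gives
$$
-\partial_t\|u_t\|^2=N\|u_t\|^2\big\{\nu(U^a_t-\mass)-\mc I(\nu)\big\}\le0 .
$$
So $\|u_0\|\le\|1\|$. Apply the Cauchy--Schwarz inequality and sum over the particle numbers. For the process started from $\mu$, this gives $\E_\mu\exp\{\frac N2\int_0^T(U^a_t-\mass)\,dt\}\le1$.

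The law of our process has entropy at most $CN$ relative to the stationary one, by (H). The entropy inequality $\E X\le CN+\log\E_\mu e^X$ therefore yields
$$
\frac N2\,\E\max_a\int_0^T(U^a_t-\mass)\,dt\le CN+\log|A| .
$$
Since $\E\mass\le C$, the claim follows.
\end{proof}

\section{Colour Density Fluctuations}\label{sec:proof}

\subsection{Outline of Proof}
Since $N^2L\eta_i(x)=\frac12\Delta_N[c_i(\bm\eta(\cdot))](x)$, equation \eqref{hydro} and assumption (P) give
\begin{equation}\label{drift}
(\partial_t+N^2L)\bm\xi_t=\tfrac12\Delta_N\bm\gamma_t+\bm r_t,\qquad|\bm r_t(x)|\le C/N ,
\end{equation}
where $\bm r_t=\frac12(\Delta_N-\Delta)\bm\varphi(\bm\rho_t)$ is deterministic. To close this equation we must show that
$$
\bm V_t(x)=\bm\gamma_t(x)-\bm D(\bm\rho_t(x/N))\,\bm\xi_t(x)
$$
is negligible. This is done in Section \ref{sec:BG}. Section \ref{sec:QV} identifies the limit of the martingale part. Section \ref{sec:linear} shows that the solution of \eqref{OU} is a continuous function of its initial value and its noise. In Section \ref{sec:conv} the theorem then follows by the continuous mapping theorem.

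\subsection{Identifying the Drift}\label{sec:BG}

\begin{thm}[Boltzmann--Gibbs Principle]\label{BG}
For each colour $i$,
$$
\E\,\sup_{t\le T}\,AV_x\Big|\int_0^tV_{i,s}(x)\,ds\Big|\le C\big(\alpha_N+N^{-2/3}\big).
$$
\end{thm}

We use blocks of a single size, $K=\lceil N^{2/3}\rceil$, and write
$$
\bar a(x)=\frac1K\sum_{y=x+1}^{x+K}a(y).
$$

\subsubsection{Local Equilibrium Principle}
Fix a time $t$, a measure $\nu$ and one block, whose sites we label $1,\dots,K$. Bars now denote averages over this block, and $m=1+\bar\eta$. At site $x$, the objects $\bm\phi$, $\mc T_j$, $\bm G$ and $\bm D$ are those attached to $\bm\rho_t(x/N)$. For a sequence $a_1,\dots,a_K$ put
$$
[a]^2=K\sum_{y=1}^{K-1}(a_{y+1}-a_y)^2 ,
$$
so that $|a_x-\bar a|\le[a]$. By (P), $[\phi_j]^2\le CK^2/N^2\le C/K$. All errors will be measured by
$$
\mc E=\sum_{j,\bm\zeta}[s_{j,\cdot}(\bm\zeta)]^2+\frac{\nu(m)}K .
$$
Each bond lies in at most $K$ blocks. So the average of $\mc E$ over the $N$ blocks is at most
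\begin{equation}\label{avE}
\frac{K^2}{N^2}\,\mc I(\nu)+\frac{\nu(\mass)}K\le CN^{-2/3}\big(\mc I(\nu)+\nu(\mass)\big).
\end{equation}

Call a family $g=(g_x)_{x\le K}$ of functions on $\bb N$ \emph{admissible} if $\|g_x\|_\sharp\le C$. In block averages, $g_x$ is evaluated at $\eta(x)$ and $\mc T_jg_x$ at $\bm\eta(x)$. Call a function of the configuration \emph{slow} if it is bounded by $C$ and changes by at most $C/K$ when a particle is added to the block. Products of slow functions are slow. For admissible $g$, define
$$
\Theta_j(g)=\overline{\mc T_jg}-\bar\gamma_j\,\bar g,\qquad b_y=\frac1K\sum_{x\le y}(g_x-\bar g),\qquad b=\Big(\frac1K\sum_{y=1}^Kb_y^2\Big)^{1/2}.
$$
The functions $\bar g$, $b_y$ and $b^2$ are slow.

\begin{lem}[Local Equilibrium Principle]\label{LEP}
Let $g$ be admissible, $F$ slow and $0<\varepsilon\le1$. Then
\begin{equation}\label{LEP1}
\big|\nu\big(F\,\Theta_j(g)\big)\big|\le\varepsilon\,\nu(mF^2b^2)+C\varepsilon^{-1}\mc E .
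\end{equation}
In particular,
\begin{equation}\label{LEP2}
\nu\big(\Theta_j(g)^2/m\big)\le C\mc E .
\end{equation}
\end{lem}

\begin{proof}
For a sequence $a$, let $\cov(a)=K^{-1}\sum_xa_x(g_x-\bar g)$. Since $b_0=b_K=0$, summation by parts gives
\begin{equation}\label{sbp}
|\cov(a)|=\Big|\sum_{y=1}^{K-1}(a_y-a_{y+1})b_y\Big|\le[a]\,b .
\end{equation}
By definition,
$$
\Theta_j(g)=\frac1K\sum_xc_j(\bm\eta(x))\big\{g_x(\eta(x)-1)-\bar g\big\}-\cov(\phi_j).
$$
Multiply by $F$, take the mean under $\nu$, and apply \eqref{palm} to each term of the sum. Write $s_x=s_{j,x}(\bm\zeta)$. The factor $g_x(\eta(x)-1)$ becomes $g_x(\zeta(x))$, while $F$ and $\bar g$ are evaluated at $\bm\zeta+\delta_{j,x}$. As they are slow, evaluating them at $\bm\zeta$ instead costs at most $CK^{-1}\sum_{\bm\zeta}\overline{s^2}=CK^{-1}\nu(\bar c_j)\le C\mc E$. Thus
\begin{equation}\label{LEP3}
\nu\big(F\,\Theta_j(g)\big)=\sum_{\bm\zeta}F\cov(s^2)-\nu\big(F\cov(\phi_j)\big)+O(\mc E),
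\end{equation}
where all functions in the sum are evaluated at $\bm\zeta$.

Now $s_x^2=2\bar ss_x-\bar s^2+(s_x-\bar s)^2$, and $\cov$ vanishes on constants. Hence \eqref{sbp} gives
$$
|\cov(s^2)|\le2\bar s\,[s]\,b+C[s]^2,\qquad|\cov(\phi_j)|\le CK^{-1/2}b .
$$
Since $\bar s^2\le\overline{s^2}$ and $F^2b^2$ is slow, a second use of \eqref{palm} gives
$$
\sum_{\bm\zeta}\bar s^2F^2b^2\le\nu(\bar c_jF^2b^2)+C\mc E\le C\nu(mF^2b^2)+C\mc E .
$$
By the Cauchy--Schwarz inequality, \eqref{LEP3} is therefore at most $C\,\nu(mF^2b^2)^{1/2}\mc E^{1/2}+C\mc E$ in absolute value. This proves \eqref{LEP1}.

By Lemma \ref{stein}(a), $\overline{\mc T_jg}/m$ and $\bar\gamma_j/m$ are slow. Hence so is $F=\Theta_j(g)/m$. With this choice, $mF^2b^2\le C\,\Theta_j(g)^2/m$. Taking $\varepsilon$ small in \eqref{LEP1} gives \eqref{LEP2}.
\end{proof}

The two consequences that we need are as follows.

\begin{prop}\label{static}
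For all $t$ and $\nu$, every colour $i$ and every $f:\bb T_N\to[-1,1]$,
\begin{align}
\kappa\,\nu\big(\|\bar{\bm\gamma}\|_N^2\big)&\le\nu\big(\la\bm Q\bar{\bm\gamma},\bar{\bm\xi}\ra_N\big)+CN^{-2/3}\big(\mc I(\nu)+\nu(\mass)\big),\label{coercive}\\
\nu\big(\la f,V_i\ra_N\big)&\le C\,\nu\big(\|\bar{\bm\gamma}\|_N^2\big)+CN^{-2/3}\big(\mc I(\nu)+\nu(\mass)\big).\label{quadratic}
\end{align}
\end{prop}

\begin{proof}
By \eqref{avE}, it is enough to prove each inequality on one block, with error $C\mc E$.

Large densities cause no difficulty. We have $c_-\bar\eta_i\le\bar c_i\le c_+\bar\eta_i$, the profile is bounded, and $Q_{ij}\ge\delta_{ij}$. Hence $\bm Q\bar{\bm\gamma}\cdot\bar{\bm\xi}\ge c_-\bar\eta^2/k-Cm$, and there is a constant $m_0$ such that
\begin{equation}\label{large}
m\le|\bar{\bm\gamma}|^2\quad\text{and}\quad\kappa|\bar{\bm\gamma}|^2\le\bm Q\bar{\bm\gamma}\cdot\bar{\bm\xi}\qquad\text{whenever }m>m_0 .
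\end{equation}

\emph{Proof of \eqref{coercive}.} By \eqref{G}, $\bar{\bm\xi}=\bar{\bm G}\bar{\bm\gamma}+\bm R$ with $R_i=\sum_j\Theta_j(G_{ij})$. The first inequality in \eqref{Q} also holds for the average $\bar{\bm G}$. So Young's inequality gives $\kappa|\bar{\bm\gamma}|^2\le\bm Q\bar{\bm\gamma}\cdot\bar{\bm\xi}+C|\bm R|^2$. Using this for $m\le m_0$ and \eqref{large} otherwise, we get
$$
\kappa|\bar{\bm\gamma}|^2\le\bm Q\bar{\bm\gamma}\cdot\bar{\bm\xi}+C|\bm R|^2/m
$$
for every configuration. Now apply \eqref{LEP2}.

\emph{Proof of \eqref{quadratic}.} Let $g$ be admissible and \emph{centred}, meaning that $E_{\phi(x)}g_x=0$ for each $x$. Lemma \ref{stein}(b) provides an admissible family $\tilde g$ with
$$
\bar g=\sum_j\big\{\bar\gamma_j\,\overline{\tilde g}+\Theta_j(\tilde g)\big\}.
$$
Use this identity for $m\le m_0$, and use $|\bar g|\le C$ with \eqref{large} otherwise. This gives $m\bar g^2\le C|\bar{\bm\gamma}|^2+C\sum_j\Theta_j(\tilde g)^2/m$. By \eqref{LEP2},
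\begin{equation}\label{centred}
\nu(m\bar g^2)\le C\nu(|\bar{\bm\gamma}|^2)+C\mc E .
\end{equation}
Each $b_y$ is itself the block average of a centred admissible family, namely $(\mathbf 1_{\{x\le y\}}-y/K)\,g_x$. Hence $\nu(mb^2)$ also obeys the bound \eqref{centred}. Taking $F=1$ and $\varepsilon=1$ in \eqref{LEP1}, we conclude that
\begin{equation}\label{second}
\big|\nu\big(\overline{\mc T_jg}\big)\big|\le\nu\big(|\bar\gamma_j\,\bar g|\big)+\nu(mb^2)+C\mc E\le C\nu(|\bar{\bm\gamma}|^2)+C\mc E .
\end{equation}
Finally, $\gamma_i=\mc T_i1$ and \eqref{G} show that
$$
f(x)V_i(x)=\sum_j\mc T_j\big[f(x)(\bm I-\bm D\bm G)_{ij}\big],\qquad E_\phi(\bm I-\bm D\bm G)=0 .
$$
So \eqref{second} applies to each term of $\overline{fV_i}$.
\end{proof}

\subsubsection{Equivalence of Solutions}
The term $\la\bm Q\bar{\bm\gamma},\bar{\bm\xi}\ra_N$ in \eqref{coercive} is the rate at which an $H^{-1}$ norm of $\bar{\bm\xi}$ is dissipated. This gives the following bound.

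\begin{lem}\label{energy}
We have $\displaystyle\E\int_0^T\|\bar{\bm\gamma}_t\|_N^2\,dt\le C\big(\alpha_N+N^{-2/3}\big)$.
\end{lem}

\begin{proof}
Let $\mc N_t=\la\bm Q\bar{\bm\xi}_t,(1-\Delta_N)^{-1}\bar{\bm\xi}_t\ra_N$. Block averaging is a contraction that commutes with $\Delta_N$, so $\E\mc N_0\le C\alpha_N$. By \eqref{drift} and the identity $\Delta_N(1-\Delta_N)^{-1}=-1+(1-\Delta_N)^{-1}$,
$$
(\partial_t+N^2L)\mc N_t=-\la\bm Q\bar{\bm\gamma},\bar{\bm\xi}\ra_N+\la\bm Q(\bar{\bm\gamma}+2\bar{\bm r}),(1-\Delta_N)^{-1}\bar{\bm\xi}\ra_N+\Gamma .
$$
Here $\Gamma$ is the sum, over all possible jumps, of the rate of the jump times the quadratic form $\mc N$ evaluated on the increment of $\bar{\bm\xi}$.

A jump changes one component of $\bar{\bm\xi}$ by $\pm N^{-1}\nabla_N^+a$, where $a$ equals $1/K$ on $K$ sites and vanishes elsewhere. The value of the form on this increment is at most $CN^{-2}\|a\|_N^2=CN^{-3}K^{-1}$. The total jump rate is at most $c_+N^3\mass$. Hence $\Gamma\le C\mass/K$, and Dynkin's formula gives
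$$
\E\mc N_t+\E\int_0^t\la\bm Q\bar{\bm\gamma},\bar{\bm\xi}\ra_N\,ds\le C\alpha_N+\frac CK+C\,\E\int_0^t\big(\|\bar{\bm\gamma}\|_N+N^{-1}\big)\mc N_s^{1/2}\,ds .
$$
All terms are integrable because $\E\mass^2<\infty$.

By \eqref{coercive}, Lemma \ref{FK} applies to the single function
$$
U_s=C^{-1}N^{2/3}\,\mathbf 1_{\{s\le t\}}\big\{\kappa\|\bar{\bm\gamma}_s\|_N^2-\la\bm Q\bar{\bm\gamma}_s,\bar{\bm\xi}_s\ra_N\big\}.
$$
It shows that the integral on the left above is at least $\kappa\,\E\int_0^t\|\bar{\bm\gamma}\|_N^2\,ds-CN^{-2/3}$. By Young's inequality,
$$
\E\mc N_t+\frac\kappa2\,\E\int_0^t\|\bar{\bm\gamma}\|_N^2\,ds\le C\big(\alpha_N+N^{-2/3}\big)+C\int_0^t\E\mc N_s\,ds ,
$$
and Gronwall's lemma completes the proof.
\end{proof}

\begin{rem}
In equilibrium, $\E\|\bar{\bm\gamma}\|_N^2$ and $\E\|\bar{\bm\xi}\|_N^2$ are of order $1/K$. A bound $o(N^{-1/2})$ therefore requires $K\gg\sqrt N$. The corresponding estimate in \cite[Section 5.2]{J} is stated for $K=l\sqrt N$ with $l\to0$, and cannot hold in that form. Larger blocks are affordable here because the error in \eqref{avE} is $(K/N)^2$.
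\end{rem}

\subsubsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{BG}]
For $f\in\{-1,1\}^{\bb T_N}$ and $l\in\{0,\dots,N\}$, put
$$
U^{f,l}_s=C^{-1}N^{2/3}\big\{\mathbf 1_{\{s\le lT/N\}}\la f,V_{i,s}\ra_N-C\|\bar{\bm\gamma}_s\|_N^2\big\},
$$
with $C$ as in \eqref{quadratic}. These $2^N(N+1)\le4^N$ functions satisfy the hypothesis of Lemma \ref{FK}. Maximizing over $f$ produces the absolute values, so
$$
\E\max_l\,AV_x\Big|\int_0^{lT/N}V_{i,s}(x)\,ds\Big|\le C\,\E\int_0^T\|\bar{\bm\gamma}_s\|_N^2\,ds+CN^{-2/3}.
$$
Lemma \ref{energy} bounds the right side. Since $AV_x|V_{i,s}(x)|\le C\mass$, passing from the times $lT/N$ to all times costs at most $C\,\E\mass/N$.
\end{proof}

\subsection{Quadratic Variation}\label{sec:QV}
For a function $a$ on $\bb T_N$, let $\iota a$ be the signed measure on $\bb T$ with mass $N^{-1/2}a(x)$ at $x/N$. Then $\bm Y^N=\iota\bm\xi$, the map $\iota$ commutes with $\Delta_N$, and
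\begin{equation}\label{iota}
\|\iota a\|_{-1}\le CN^{1/2}AV_x|a(x)| .
\end{equation}
By \eqref{drift} and Dynkin's formula,
\begin{equation}\label{dynkin}
\bm Y^N_t=\bm Y^N_0+\int_0^t\iota\big(\tfrac12\Delta_N\bm\gamma_s+\bm r_s\big)\,ds+\bm M^N_t ,
\end{equation}
where $\bm M^N$ is a martingale. Let $\bm M_t=\int_0^t\nabla(\bm A^{1/2}(\bm\rho_s)\,d\bm W_s)$ be the noise in \eqref{OU}. Its components are independent Gaussian martingales, and $\la M_{i,t},f\ra$ has variance $\int_0^t\!\int_{\bb T}\varphi_i(\bm\rho_s)(f')^2\,du\,ds$.

\begin{prop}\label{noise}
The pair $(\bm Y^N_0,\bm M^N)$ converges in law in $\mc H_{-4}^k\times D([0,T],\mc H_{-3}^k)$ to $(\bm Y_0,\bm M)$, where $\bm Y_0\sim P_0$ is independent of $\bm M$.
\end{prop}

\begin{proof}
Let $f_1,\dots,f_k$ be smooth. The martingale $\sum_i\la M^N_{i,t},f_i\ra$ has jumps of size $O(N^{-3/2})$ and predictable quadratic variation
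$$
\sum_i\int_0^t\la c_i(\bm\eta_s),q_i\ra_N\,ds,\qquad q_i=\tfrac12\big\{(\nabla_N^+f_i)^2+(\nabla_N^-f_i)^2\big\}.
$$
The functions $q_i$ are Lipschitz uniformly in $N$, so $|\la\gamma_i-\bar\gamma_i,q_i\ra_N|=O(\mass K/N)$. By Lemma \ref{energy}, the quadratic variation therefore converges in $L^1$ to $\sum_i\int_0^t\!\int\varphi_i(\bm\rho_s)(f_i')^2$. The covariations converge by polarization.

We now use the martingale central limit theorem \cite[Theorem 7.1.4]{EK}. Consider $\bb R^d$-valued martingales started at $0$ whose jumps tend to zero uniformly. If their predictable covariations are continuous and converge in probability to a continuous deterministic function, then the martingales converge in law, in the Skorohod space, to the Gaussian martingale with that covariance. Thus every finite set of Fourier modes of $\bm M^N$ converges to the same modes of $\bm M$.

Doob's inequality gives $\E\sup_t\la M^N_{i,t},\psi_z\ra^2\le Cz^2$. So the modes with $|z|>z_0$ contribute at most $C\sum_{|z|>z_0}z^{-4}$ to $\E\sup_t\|\bm M^N_t\|_{-3}^2$, uniformly in $N$. The same holds for $\bm M$, which therefore has continuous paths in $\mc H_{-3}^k$. It follows that $\bm M^N$ converges in law to $\bm M$ in $D([0,T],\mc H_{-3}^k)$.

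Finally, let $\Psi\ge1$ be bounded and continuous on $\mc H_{-4}^k$, and tilt the law of the process by $\Psi(\bm Y_0^N)/\E\Psi(\bm Y_0^N)$. This density is bounded and depends only on $\bm\eta_0$. Hence the martingale property, the quadratic variations and the estimates above all survive the tilt, and $\bm M^N$ still converges in law to $\bm M$. Together with (F2), this gives joint convergence and independence.
\end{proof}

\subsection{Uniqueness of the Limit}\label{sec:linear}
Write $\bm D_t=\bm D(\bm\rho_t)$ and $\mc A_t\bm u=\frac12\Delta(\bm D_t\bm u)$. By (P), the next lemma applies with $\ell=4$.

\begin{lem}\label{linear}
Let $\ell\ge2$ be an integer, and suppose that $\bm\rho$ has $\ell-1$ space derivatives continuous on $[0,T]\times\bb T$. Let $\bm y\in\mc H_{-\ell}^k$, $\bm B\in L^2([0,T],\mc H_{1-\ell}^k)$ and $\bm J\in L^2([0,T],\mc H_{-\ell}^k)$. Then the equation
$$
\bm X_t=\bm y+\int_0^t\big\{\mc A_s(\bm X_s+\bm B_s)+\bm J_s\big\}\,ds
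$$
has a unique solution $\bm X=\bm X(\bm y,\bm B,\bm J)$ in $C([0,T],\mc H^k_{-\ell})\cap L^2([0,T],\mc H^k_{1-\ell})$. The solution is linear in the data, and
$$
\sup_{t\le T}\|\bm X_t\|_{-\ell}^2\le C\|\bm y\|_{-\ell}^2+C\int_0^T\big(\|\bm B_s\|_{1-\ell}^2+\|\bm J_s\|_{-\ell}^2\big)\,ds .
$$
\end{lem}

\begin{proof}
We use Lions' theorem \cite[Chapter 3]{LM}, in the following form. Let $\mathsf V\subset\mathsf H\subset\mathsf V'$ be a Gelfand triple of separable Hilbert spaces. Let $\mc A_t:\mathsf V\to\mathsf V'$ be measurable in $t$ and uniformly bounded, with $(\mc A_tu,u)\le-\kappa\|u\|_{\mathsf V}^2+C\|u\|_{\mathsf H}^2$. Then for $y\in\mathsf H$ and $F\in L^2([0,T],\mathsf V')$, the problem $X'=\mc A_tX+F$, $X_0=y$ has a unique solution in $C([0,T],\mathsf H)\cap L^2([0,T],\mathsf V)$, and the solution depends boundedly on $(y,F)$.

Take $\mathsf V=\mc H^k_{1-\ell}$ and $\mathsf H=\mc H^k_{-\ell}$, the latter with the equivalent inner product $(\bm u,\bm u')=\la\bm u,\bm Q(1-\Delta)^{-\ell}\bm u'\ra$. Then $\mathsf V'=\mc H^k_{-1-\ell}$. Multiplication by $\bm D_t$ is bounded on $\mc H^k_{\ell-1}$, and so on $\mathsf V$ by duality. Hence $\mc A_t:\mathsf V\to\mathsf V'$ is uniformly bounded.

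For smooth $\bm u$, put $\bm v=(1-\Delta)^{-\ell}\bm u$, so that $\|\bm v\|_\ell=\|\bm u\|_{-\ell}$ and $\|\bm v\|_{\ell+1}=\|\bm u\|_{1-\ell}$. Integrating by parts $\ell-1$ times,
\begin{align*}
2(\mc A_t\bm u,\bm u)&=\la(1-\Delta)^\ell\bm v,\bm D_t^{\mathsf T}\bm Q\bm v''\ra\\
&=-\la\bm D_t\bm v^{(\ell+1)},\bm Q\bm v^{(\ell+1)}\ra+O\big(\|\bm v\|_{\ell+1}\|\bm v\|_\ell\big).
\end{align*}
By \eqref{Q} and Young's inequality, this is at most $-\kappa\|\bm u\|_{1-\ell}^2+C\|\bm u\|_{-\ell}^2$. The bound extends to $\mathsf V$ by density. Lions' theorem with $F=\mc A\bm B+\bm J$ gives the result.
\end{proof}

With $\ell=4$, define
$$
\Phi(\bm y,\bm B)=\bm B+\bm X(\bm y,\bm B,0).
$$
Then $\Phi(\bm Y_0,\bm M)$ is the unique solution of \eqref{OU} with paths in $C([0,T],\mc H^k_{-4})\cap L^2([0,T],\mc H^k_{-3})$. It is the process meant in Theorem \ref{main}.

Skorohod convergence of $\bm B$ in $D([0,T],\mc H^k_{-3})$ implies convergence in $L^2([0,T],\mc H^k_{-3})$. Together with convergence of $\bm y$, it therefore implies uniform convergence of the continuous path $\bm X(\bm y,\bm B,0)$. Hence
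$$
\Phi:\mc H^k_{-4}\times D([0,T],\mc H^k_{-3})\to D([0,T],\mc H^k_{-4})
$$
is continuous.

\begin{rem}
The limit in \cite{J} is described by a martingale problem on $C([0,T],\mc H^k_{-4})$. The two descriptions agree when $\bm\rho$ has four continuous space derivatives, so that $\mc A_t$ is defined on all of $\mc H^k_{-4}$. Indeed, the martingale part of any solution of that problem has deterministic covariations. By L\'evy's theorem it has the law of $\bm M$ and is independent of $\bm Y_0$. Uniqueness in Lemma \ref{linear}, with $\ell=5$, then identifies the solution with $\Phi(\bm Y_0,\bm M)$.
\end{rem}

\subsection{Convergence}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\iota\bm\gamma=\bm D_t\bm Y^N+\iota\bm V$, we may rewrite \eqref{dynkin} as
$$
\bm Y^N_t=\bm Y^N_0+\int_0^t\big\{\mc A_s\bm Y^N_s+\bm J^N_s\big\}\,ds+\bm M^N_t+\bm R^N_t ,
$$
where
$$
\bm R^N_t=\tfrac12\Delta_N\,\iota\int_0^t\bm V_s\,ds,\qquad\bm J^N_s=\tfrac12(\Delta_N-\Delta)\,\iota(\bm D_s\bm\xi_s)+\iota\bm r_s .
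$$
At frequency $z$, the symbol of $-\Delta_N$ is $4N^2\sin^2(\pi z/N)$. It is at most $4\pi^2z^2$, and differs from $4\pi^2z^2$ by at most $C|z|^3/N$. Therefore
$$
\|\Delta_Nu\|_{-3}\le\|u\|_{-1},\qquad\|(\Delta_N-\Delta)u\|_{-4}\le CN^{-1}\|u\|_{-1}.
$$
By \eqref{iota}, Theorem \ref{BG} and \eqref{drift},
$$
\E\sup_{t\le T}\|\bm R^N_t\|_{-3}\le C\big(N^{1/2}\alpha_N+N^{-1/6}\big),\qquad\sup_{t\le T}\|\bm J^N_t\|_{-4}\le CN^{-1/2}\mass .
$$

For fixed $N$, the paths of $\bm Y^N$, $\bm M^N$ and $\bm R^N$ are bounded in $\mc H^k_{-1}$, and $\bm Y^N-\bm M^N-\bm R^N$ is continuous in $\mc H^k_{-4}$. By uniqueness in Lemma \ref{linear}, this difference equals $\bm X(\bm Y^N_0,\bm M^N+\bm R^N,\bm J^N)$. By linearity,
$$
\bm Y^N-\Phi(\bm Y^N_0,\bm M^N)=\bm R^N+\bm X(0,\bm R^N,\bm J^N).
$$
The estimate in Lemma \ref{linear} now gives
$$
\E\sup_{t\le T}\big\|\bm Y^N_t-\Phi(\bm Y^N_0,\bm M^N)_t\big\|_{-4}\le C\big(N^{1/2}\alpha_N+N^{-1/6}\big),
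$$
which tends to zero by (F1). By Proposition \ref{noise} and the continuity of $\Phi$, the process $\Phi(\bm Y^N_0,\bm M^N)$ converges in law in $D([0,T],\mc H^k_{-4})$ to $\Phi(\bm Y_0,\bm M)$. Hence so does $\bm Y^N$.
\end{proof}

\end{document}
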